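\documentclass[oribibl]{llncs}

\usepackage{times,fullpage,amsmath,amssymb,proof,url}

\newcommand{\Proof}{\noindent{\sc Proof}. }
\newcommand{\LK}{\mathsf{LK}}
\newcommand{\LKQ}{\mathsf{LKQ}}
\newcommand{\Lsynth}{\mathsf{L}_{\mathrm{synth}}}
\newcommand{\mut}{\tilde\mu}
\newcommand{\cmd}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\val}[1]{#1^{\scriptscriptstyle\lozenge}}
\newcommand{\inl}[1]{\mathit{inl}(#1)}
\newcommand{\inr}[1]{\mathit{inr}(#1)}
\newcommand{\cases2}{}
\newcommand{\foc}{\textrm{(foc)}}

\title{Truth tables under focus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the synthetic system $\mathsf{L}$ of Curien and
Munch-Maccagnoni is complete for classical propositional logic. We read the atoms on
the left of a sequent as a valuation, and we focus on a smallest formula on the right
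that this valuation makes true. Every premise then contains something new, so the
search stops. This one induction on a natural number replaces the translations and the
normalisation argument of the original proof, and it needs neither cut admissibility
nor identity expansion. The proofs that it builds are cut-free, and they unfold into
cut-free proofs of the focalised calculus $\LKQ$.
\end{abstract}

\section{Introduction}

The purpose of this note is to give an elementary proof of the completeness theorem of
\cite{CM}. That paper presents two focalised calculi for classical propositional logic.
In the first, $\LKQ$, connectives are introduced one at a time. In the second, the
{\em synthetic system} $\Lsynth$, a whole phase of proof search is a single rule. It is
shown there that a sequent provable in $\LK$ is provable in $\LKQ$ (Proposition~1),
even without cuts (Corollary~1), and that a sequent provable in $\LKQ$ is provable in
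$\Lsynth$ (Proposition~6). Thus $\Lsynth$ is complete with respect to $\LK$. We prove
all of these statements, and obtain cut-free proofs in $\Lsynth$ as well. Only
definitions are taken from \cite{CM}.

Completeness of focalisation \cite{Andreoli} is usually proved by transforming proofs.
Following Girard \cite{Girard}, the authors of \cite{CM} translate $\LK$ into $\LKQ$
with cuts and then normalise. To reach $\Lsynth$, they go through an intermediate
calculus, with an induction on a weighted size of terms. The streamlined syntactic
treatments of Zeilberger \cite{Zeilberger}, Simmons \cite{Simmons} (for intuitionistic
logic), and Liang and Miller \cite{LM} rest on two theorems about the focalised
calculus, the admissibility of cut and that of identity. Semantic proofs of related
results use Kripke models, phase models or designs, built out of syntax
\cite{ILH,Bastenhof,BT}. Here we transform no proof, and our only models are lines of a
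truth table.

The ingredients are old. Reading a countermodel off a failed proof search goes back to
Hintikka and Sch\"utte \cite{Hintikka,Schutte}. The closest precedent is model
generation for sets of clauses, as in {\sc Satchmo} \cite{MB} and hyper tableaux
\cite{BFN}, where the atoms on a branch serve as an interpretation and one splits on a
clause that it violates. Arguing about a least false formula is familiar from the work
of Bachmair and Ganzinger \cite{BG}. What we add is the observation that these ideas
apply directly to the synthetic rules, for formulas of any depth, and prove
focalisation. We do not know of an earlier proof of focalisation along these lines.

Section \ref{systems} recalls the two calculi and isolates one derived rule of
$\Lsynth$. In Section \ref{completeness}, we show that this rule alone derives every
valid sequent with atomic left side (Proposition \ref{main}, which is the whole
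argument), and we deduce the theorem. In Section \ref{unfolding}, we unfold the
resulting proofs into $\LKQ$.

\smallskip\noindent
{\em Notation.} Formulas are given by
$P::=X\mid P\otimes P\mid P\oplus P\mid\neg P$, and are identified with formulas of
$\LK$ by reading $\otimes,\oplus$ as $\wedge,\vee$ (our $\neg$ is the $\neg^+$ of
\cite{CM}). We write $\Gamma$ and $\Delta$ for finite sets of declarations $x:P$ and
$\alpha:P$, respectively, with distinct variables, and $\Xi$ for a $\Gamma$ that
declares only atoms. By $P\in\Delta$ we mean that some variable has type $P$ in
$\Delta$, and likewise for $\Xi$. Newly introduced variables are always fresh.

\section{Two focalised systems}\label{systems}

\noindent{\bf The system $\LKQ$.}
Figure \ref{LKQ-fig} types four kinds of terms: commands $c$, expressions $v$, values
$V$ and contexts $e$. Adding declarations to $\Gamma$ or $\Delta$ preserves typing. If
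we erase the terms and the separators ``$|$'' and ``;'', then the axioms, the cut and
the logical rules become those of $\LK$, as presented in \cite{CM}.

\begin{figure}[t]
\caption{The rules of $\LKQ$}\label{LKQ-fig}
{\small
$$\infer{\Gamma,x:P\vdash x:P\,;\Delta}{}\qquad
\infer{\Gamma\,|\,\alpha:P\vdash\alpha:P,\Delta}{}\qquad
\infer{\cmd{v}{e}:(\Gamma\vdash\Delta)}
      {\Gamma\vdash v:P\,|\,\Delta & \Gamma\,|\,e:P\vdash\Delta}$$
$$\infer{\Gamma\,|\,\mut x.c:P\vdash\Delta}{c:(\Gamma,x:P\vdash\Delta)}\qquad
\infer{\Gamma\vdash\mu\alpha.c:P\,|\,\Delta}{c:(\Gamma\vdash\alpha:P,\Delta)}\qquad
\infer{\Gamma\vdash\val{V}:P\,|\,\Delta}{\Gamma\vdash V:P\,;\Delta}\qquad
\infer{\Gamma\vdash e^\bullet:\neg P\,;\Delta}{\Gamma\,|\,e:P\vdash\Delta}$$
$$\infer{\Gamma\vdash(V_1,V_2):P_1\otimes P_2\,;\Delta}
      {\Gamma\vdash V_1:P_1\,;\Delta & \Gamma\vdash V_2:P_2\,;\Delta}\qquad
\infer{\Gamma\vdash\inl{V}:P_1\oplus P_2\,;\Delta}{\Gamma\vdash V:P_1\,;\Delta}\qquad
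\infer{\Gamma\vdash\inr{V}:P_1\oplus P_2\,;\Delta}{\Gamma\vdash V:P_2\,;\Delta}$$
$$\infer{\Gamma\,|\,\mut\alpha^\bullet.c:\neg P\vdash\Delta}
      {c:(\Gamma\vdash\alpha:P,\Delta)}\quad
\infer{\Gamma\,|\,\mut(x_1,x_2).c:P_1\otimes P_2\vdash\Delta}
      {c:(\Gamma,x_1:P_1,x_2:P_2\vdash\Delta)}\quad
\infer{\Gamma\,|\,\mut[\inl{x_1}.c_1|\inr{x_2}.c_2]:P_1\oplus P_2\vdash\Delta}
      {c_1:(\Gamma,x_1:P_1\vdash\Delta) & c_2:(\Gamma,x_2:P_2\vdash\Delta)}$$
$$\infer{c[\ldots,V_i/x_i,\ldots,e_j/\alpha_j,\ldots]:(\Gamma\vdash\Delta)}
      {\Gamma\vdash V_i:P_i\,;\Delta\ \ (\mbox{all }i) &
       \Gamma\,|\,e_j:Q_j\vdash\Delta\ \ (\mbox{all }j) &
       c:(\Gamma,\ldots,x_i:P_i,\ldots\vdash\ldots,\alpha_j:Q_j,\ldots,\Delta)}$$
\centerline{(with similar explicit substitution rules for $v$, $V$ and $e$)}}
\end{figure}

A term is {\em cut-free} if it contains no explicit substitution and each of its
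commands has one of the forms
$$\cmd{\val{V}}{\alpha}\qquad
\cmd{\val{x}}{\mut\alpha^\bullet.c}\qquad
\cmd{\val{x}}{\mut(x_1,x_2).c}\qquad
\cmd{\val{x}}{\mut[\inl{x_1}.c_1|\inr{x_2}.c_2]}\,.$$
These cuts against a variable stand for contractions. The cut-free terms are the normal
forms of \cite{CM}, and they denote the cut-free proofs of $\LK$ that obey the focalised
discipline.

\medskip\noindent{\bf The system $\Lsynth$.}
We need {\em patterns} $p$ (in which no variable is repeated) and
{\em counterpatterns} $q$:
\begin{center}
\fbox{$p::=x\mid\alpha^\bullet\mid(p,p)\mid\inl{p}\mid\inr{p}\qquad\qquad
q::=x\mid\alpha^\bullet\mid(q,q)\mid[q,q]$}
\end{center}
We call $p$ a {\em pattern of} $P$ when the following clauses define $\Gamma(p,P)$:
$$\begin{array}{c}
\Gamma(x,X)=(x:X)\qquad
\Gamma(\alpha^\bullet,\neg Q)=(\alpha^\bullet:\neg Q)\qquad
\Gamma((p_1,p_2),P_1\otimes P_2)=\Gamma(p_1,P_1),\Gamma(p_2,P_2)\\[2pt]
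\Gamma(\inl{p},P_1\oplus P_2)=\Gamma(p,P_1)\qquad
\Gamma(\inr{p},P_1\oplus P_2)=\Gamma(p,P_2)\,.
\end{array}$$
The formulas occurring in $\Gamma(p,P)$ are the {\em leaves} of $p$. Each leaf is a
subformula of $P$, and is an atom or a negation. We write $\Xi(p,P)$ for the atomic
declarations of $\Gamma(p,P)$, and $\Delta(p,P)$ for the declarations $\alpha:Q$ such
that $\alpha^\bullet:\neg Q$ is in $\Gamma(p,P)$.

A formula $P$ also has a counterpattern $q$. It is a fresh $x$ if $P$ is an atom, a
fresh $\alpha^\bullet$ if $P$ is a negation, and $(q_1,q_2)$ or $[q_1,q_2]$ if $P$ is
$P_1\otimes P_2$ or $P_1\oplus P_2$, where $q_i$ is the counterpattern of $P_i$. We
write $q\,\bot\,p$ if $p$ is obtained from $q$ by recursively replacing each
$[q_1,q_2]$ with $\inl{q_1}$ or $\inr{q_2}$. Up to renaming, these finitely many $p$
are exactly the patterns of $P$.

In $\Lsynth$, the left sides $\Xi$ of sequents are atomic. The system keeps the rules
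of Figure \ref{LKQ-fig} for $x$, $\alpha$, $\cmd{v}{e}$, $\mu\alpha.c$, $\val{V}$ and
$e^\bullet$, and has two more:
$$\infer{\Xi\vdash p\,\langle\ldots,{\cal V}_i/i,\ldots\rangle:P\,;\Delta}
  {\Xi\vdash{\cal V}_i:P_i\,;\Delta\quad(\mbox{all }i:P_i\mbox{ in }\Gamma(p,P))}
\qquad
\infer{\Xi\,|\,\mut q.\{p\mapsto c_p\mid q\,\bot\,p\}:P\vdash\Delta}
  {c_p:(\Xi,\Xi(p,P)\vdash\Delta(p,P),\Delta)\quad(\mbox{all }p\mbox{ with }q\,\bot\,p)}$$
Here $q$ is the counterpattern of $P$, and ${\cal V}_i$ is a variable if $P_i$ is an
atom and is of the form $e^\bullet$ otherwise. A term is {\em cut-free} if all its
commands have the form $\cmd{\val{V}}{\alpha}$.

A general sequent $x_1:P_1,\ldots,x_m:P_m\vdash\Delta$ is handled by decomposing its
left side. Its {\em instances} are the sequents
$$\Xi(p_1,P_1),\ldots,\Xi(p_m,P_m)\vdash\Delta(p_1,P_1),\ldots,\Delta(p_m,P_m),\Delta$$
where each $p_i$ is a pattern of $P_i$, and a proof of it in $\Lsynth$ consists of one
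command for each instance.\footnote{For $m\geq1$, these commands are the fields of a
context $\mut q.\{\ldots\}$ of type $P_1\otimes\cdots\otimes P_m$.} A sequent
$\Xi\vdash\Delta$ is its own unique instance.

\medskip\noindent{\bf One derived rule.}
Let $P\in\Delta$, and let $p$ be a pattern of $P$ whose atomic leaves all belong to
$\Xi$. A right phase followed by left phases gives the rule
\begin{center}
\fbox{$\infer[\foc]{\Xi\vdash\Delta}
{\Xi,\Xi(r,Q)\vdash\Delta(r,Q),\Delta\qquad
(\mbox{all leaves }\neg Q\mbox{ of }p,\mbox{ all patterns }r\mbox{ of }Q)}$}
\end{center}
Indeed, suppose that we have commands for the premises. For each leaf $\neg Q$, the
$\mut$ rule gathers them into a context $\Xi\,|\,e_Q:Q\vdash\Delta$. Filling each leaf
$\neg Q$ of $p$ with $e_Q^\bullet$, and each leaf $X$ with a variable of type $X$ in
$\Xi$, we get a value $\Xi\vdash V:P\,;\Delta$. If $\alpha:P$ is in $\Delta$, then
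$\cmd{\val{V}}{\alpha}$ is a command for the conclusion. Hence {\em a derivation made
of \foc\ alone yields a cut-free command of $\Lsynth$}.

\section{Completeness of the synthetic system}\label{completeness}

A {\em valuation} gives a truth value to each atom, and hence to each formula. It
{\em falsifies} a sequent if it makes all formulas on the left true and all formulas on
the right false, a distinguished formula being counted on its side of $\vdash$. A
sequent is {\em valid} if no valuation falsifies it. We start with two routine facts.

\begin{lemma}\label{sound}
Every sequent, of any of the four kinds, that is provable in $\LK$ or in $\LKQ$ is
valid.
\end{lemma}
\Proof No valuation falsifies an axiom, and a valuation that falsifies the conclusion
of another rule falsifies a premise. For the logical rules, this is the truth table of
the connective. For $\mu\alpha.c$, $\mut x.c$ and $\val{V}$, the premise and the
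conclusion have the same formulas. For a cut, the value of the cut formula selects the
premise. For an explicit substitution, if some $P_i$ is false or some $Q_j$ is true,
then the corresponding premise is falsified, and otherwise the last premise is. \qed

\begin{lemma}\label{dnf}
Under any valuation, $P$ is true if and only if some pattern of $P$ has only true
leaves.
\end{lemma}
\Proof By induction on $P$. An atom or a negation is the only leaf of its only pattern.
A pattern of $P_1\otimes P_2$ has the leaves of a pattern of $P_1$ together with those
of a pattern of $P_2$. A pattern of $P_1\oplus P_2$ has the leaves of a pattern of
$P_1$ or those of a pattern of $P_2$. \qed

\medskip
We come to the main step. To a sequent $\Xi\vdash\Delta$ we attach the set of formulas
$$H=\{X\mid X\in\Xi\}\cup\{\neg P\mid P\in\Delta\}\,.$$
The sequent is valid exactly when every valuation makes some member of $H$ false. The
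set attached to the premise of \foc\ indexed by $Q$ and $r$ is $H$ together with the
leaves of $r$.

\begin{proposition}\label{main}
Every valid sequent $\Xi\vdash\Delta$ has a derivation made of \foc\ alone.
\end{proposition}
\Proof By induction on the number of subformulas of members of $H$ that are not
themselves in $H$.

Consider the valuation that makes an atom true if and only if it is in $H$. By
validity, $H$ has a false member. Choose one of {\em least size}. It is not an atom, so
it is $\neg P$ for a true $P\in\Delta$. By Lemma \ref{dnf}, some pattern $p$ of $P$ has
only true leaves. In particular, its atomic leaves belong to $\Xi$, and we can apply
\foc\ with $P$ and $p$.

Take any premise, indexed by a leaf $\neg Q$ of $p$ and a pattern $r$ of $Q$, and let
$H'$ be its set. The premise is valid, because $H\subseteq H'$. Since $\neg Q$ is true,
Lemma \ref{dnf} gives a false leaf of $r$. This leaf is smaller than $\neg P$, so it is
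not in $H$. Thus $H'$ is strictly larger than $H$. It has the same subformulas, as the
leaves of $r$ are subformulas of $P$. So the induction hypothesis applies to the
premise. \qed

\begin{theorem}\label{thm}
If $\Gamma\vdash\Delta$ is provable in $\LK$ or in $\LKQ$, then it has a cut-free proof
in $\Lsynth$. Moreover, if $\Xi\,|\,e:P\vdash\Delta$ (resp.
$\Xi\vdash v:P\,|\,\Delta$) holds in $\LKQ$, then the same judgement holds in $\Lsynth$
for some cut-free context (resp. expression).
\end{theorem}
\Proof By Lemma \ref{sound}, $\Gamma\vdash\Delta$ is valid. So are its instances: a
valuation that falsifies one of them makes $\Delta$ false and all leaves of the $p_i$
true, and hence makes $\Gamma$ true by Lemma \ref{dnf}. Proposition \ref{main} now
gives a cut-free command for each instance. For a context, apply this argument to the
valid sequent $\Xi,x:P\vdash\Delta$ and conclude with the $\mut$ rule. For an
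expression, apply it to $\Xi\vdash\alpha:P,\Delta$ and conclude with the $\mu$ rule.
\qed

\begin{example}
\begin{itemize}
\item For $\vdash\alpha:X\oplus\neg X$, the valuation makes $X$ false, so we choose the
right summand. The only premise is $x:X\vdash\alpha:X\oplus\neg X$. Now $X$ is true, we
choose the left summand, and no premise is left. This is the usual proof of the
excluded middle.
\item For $X\vdash\neg\neg X$, the only premise is $X\vdash X,\neg\neg X$, in which
both formulas on the right are true. Focusing again on $\neg\neg X$ would add no new
formula, and could go on forever. The smaller formula $X$ ends the proof.
\end{itemize}
\end{example}

\begin{remark}\label{search}
The proof of Proposition \ref{main} uses validity only to find a false member of $H$.
It therefore describes a search without backtracking, which can be run on any sequent
$\Xi\vdash\Delta$. Each step adds to $H$ an atom or a negation that is a subformula of
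a formula of $\Delta$. If there are $k$ such subformulas, then \foc\ is used at most
$k+1$ times on each branch. If the search meets a set $H$ with no false member, then
the current valuation falsifies the initial sequent, since $H$ only grows.
\end{remark}

\section{Back to $\LKQ$}\label{unfolding}

To get cut-free proofs in $\LKQ$, we only have to write out a left phase one connective
at a time.

\begin{lemma}\label{left}
If $\Gamma,\Xi(p,P)\vdash\Delta(p,P),\Delta$ has a cut-free command in $\LKQ$ for every
pattern $p$ of $P$, then so has $\Gamma,x:P\vdash\Delta$.
\end{lemma}
\Proof By induction on $P$, for all $\Gamma$ and $\Delta$. If $P$ is an atom, the
conclusion is the hypothesis.
\begin{itemize}
\item If $P=\neg Q$, we are given $c:(\Gamma\vdash\alpha:Q,\Delta)$, and we take
$\cmd{\val{x}}{\mut\alpha^\bullet.c}$.
\item If $P=P_1\oplus P_2$, induction gives $c_i:(\Gamma,x_i:P_i\vdash\Delta)$ for
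$i=1,2$, and we take $\cmd{\val{x}}{\mut[\inl{x_1}.c_1|\inr{x_2}.c_2]}$.
\item If $P=P_1\otimes P_2$, then for each pattern $p_1$ of $P_1$, induction on $P_2$
gives a cut-free command for
$\Gamma,x_2:P_2,\Xi(p_1,P_1)\vdash\Delta(p_1,P_1),\Delta$. Induction on $P_1$ then
gives $c:(\Gamma,x_1:P_1,x_2:P_2\vdash\Delta)$, and we take
$\cmd{\val{x}}{\mut(x_1,x_2).c}$. \qed
\end{itemize}

\begin{corollary}\label{cor}
If $\Gamma\vdash\Delta$ is provable in $\LK$ or in $\LKQ$, then it has a cut-free proof
in $\LKQ$.
\end{corollary}
\Proof The rule \foc\ preserves cut-free provability in $\LKQ$. Indeed, for each leaf
$\neg Q$ of $p$, Lemma \ref{left} turns the premises into a cut-free
$c_Q:(\Xi,x:Q\vdash\Delta)$. We set $e_Q=\mut x.c_Q$ and form $\cmd{\val{V}}{\alpha}$
as in Section \ref{systems}, typing $V$ by the right rules for $\otimes$, $\oplus$ and
$\neg$. By the proof of Theorem \ref{thm}, every instance of $\Gamma\vdash\Delta$ is
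derivable by \foc, and so has a cut-free command in $\LKQ$. We then use Lemma
\ref{left} to put back the formulas of $\Gamma$, one after the other. \qed

\medskip
Theorem \ref{thm} and Corollary \ref{cor} together contain all the completeness
statements recalled in the introduction. They also show that cut is admissible in both
calculi.\footnote{For $\Lsynth$, note that the proof of Lemma \ref{sound} extends to
its two synthetic rules by Lemma \ref{dnf}.}

\section{Conclusion}

For classical propositional logic, focalisation comes down to two facts. Each premise
of a synthetic step contains its conclusion, so that no step can lose validity. And a
step on a smallest true formula, along a true pattern, always makes progress.

The proof that we build depends only on the sequent, and not on a given derivation of
it. This is all that completeness for provability asks. The normalisation and the
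confluence of the rewriting rules of \cite{CM} are separate statements about
computation, which we neither use nor reprove. Nor do we claim that the argument
carries over to intuitionistic or linear logic, where two truth values do not suffice
and the syntactic methods keep their advantage.

\end{document}
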